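\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Case}[1]{\medskip\noindent{\it Case #1.}}
\newcommand{\Step}[1]{\medskip\noindent{\it Step #1.}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Gal}{Gal}

\title{Invariant Fields of Subgroups of $S_5$\\ via L\"uroth's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{2010 Mathematics Subject Classification.} 12F20, 13A50, 14E08.}
\footnotetext{\textit{Keywords and phrases.} Noether's problem, L\"uroth's theorem, cross-ratios.}}

\begin{abstract}
Let a subgroup $G$ of $S_n$ permute the variables of $k(x_1,\ldots,x_n)$,
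where $k$ is an arbitrary field. Kang and Wang proved that the fixed field is
purely transcendental over $k$ whenever $n\le 5$. We give a short proof from
L\"uroth's theorem and basic Galois theory. It includes the group $A_5$, with
no distinction of characteristic. We also recover their results on
transitive subgroups of $S_7$ and $S_{11}$.
\end{abstract}

\section{Introduction}

Fix a field $k$. We say that an extension of $k$ is $k$-rational if it is
generated by finitely many algebraically independent elements. A subgroup $G$
of $S_n$ acts on $K_n=k(x_1,\ldots,x_n)$ by permuting the variables, and
Noether's problem \cite{No} is to decide whether $K_n^G$ is $k$-rational. The
answer depends only on $k$ and on the conjugacy class of $G$. It can be
negative, as Swan found for the cyclic group of order $47$ over $\Q$; see the
survey \cite{Sw}.

We begin with the known results closest to ours. Furtw\"angler \cite{Fu}
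treated the solvable transitive groups of degree $5$, $7$ and $11$ over $\Q$.
Maeda \cite{Ma} solved the problem for $A_5$ over every field. Hashimoto and
Tsunogai \cite{HT} studied all transitive groups of degree $5$ over $\Q$ by
computing their invariants in the field of cross-ratios. Recently Scavia,
Tschinkel and Zhang \cite{STZ} solved the problem for every $A_n$ over every
field, using a Calogero--Moser matrix and a Pfaffian.

Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Kang and Wang {\cite[Theorem 1.3]{KW}}]\label{main}
If $n\le 5$, then $K_n^G$ is $k$-rational for every field $k$ and every
subgroup $G$ of $S_n$.
\end{theorem}

Two companion results follow with little extra work.

\begin{theorem}[{\cite[Theorem 1.4]{KW}}]\label{seven}
Let $G\ne A_7$ be a transitive subgroup of $S_7$. If $G\simeq PSL_2(\F_7)$,
assume that $\ch k=0$ and $\sqrt{-7}\in k$; otherwise let $k$ be arbitrary.
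Then $K_7^G$ is $k$-rational.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{KW}}]\label{eleven}
The field $K_{11}^G$ is $k$-rational for every field $k$ and every solvable
transitive subgroup $G$ of $S_{11}$.
\end{theorem}

The proof of Theorem \ref{main} in \cite{KW} quotes three substantial
results: the rationality of three-dimensional purely monomial actions
\cite{HK1,HK2,HR}, Maeda's theorem, and the solution of Noether's problem for
small cyclic groups \cite{Le}. It then treats the transitive groups of order
$10$ and $20$ in subcases, according to $\Gal(k(\zeta_5)/k)$ and $\ch k$.
Today \cite{STZ} may be substituted for Maeda's theorem. We use none of these
results. Our tools are L\"uroth's theorem and two classical lemmas, which we
prove in a few lines each. Two observations account for the saving.

The first handles $A_4$ and $A_5$. In each case the problem reduces to a
field $F$ of transcendence degree two. We find a subgroup $H$ of $G$ such
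that $F^H=k(a,t)$ with $a$ fixed by all of $G$. Then
\[
k(a)\subset F^G\subset k(a)(t),
\]
and L\"uroth's theorem over $k(a)$ shows that $F^G$ is $k$-rational. A second
generator of $F^G$ never has to be found. For $A_5$, the field $F$ is the
field of cross-ratios and $H=D_5$.

The second handles the groups $C_p\rtimes H$, where $p=5,7,11$ and
$H\subset\F_p^\times$. If $\ch k\ne p$, a single substitution gives an
isomorphism $K_p\simeq K_p^{C_p}$ which commutes with $\F_p^\times$. So
$C_p\rtimes H$ may be replaced by the intransitive group $H$, whatever $H$
and $\Gal(k(\zeta_p)/k)$ may be.

Several ingredients are borrowed. The description of $F^{D_5}$ is the one
behind Brumer's quintic; see \cite{HT} and \cite[Section 6]{HM}. We claim no
novelty for the invariants $a$ and $t$, and explicit generators of $F^{A_5}$
over $\Q$ are in \cite{HT}. The passage from $F^{A_5}$ to $K_5^{A_5}$ is a
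special case of a theorem of Reichstein \cite{Re}; we prove it directly.
L\"uroth's theorem over a field of invariants is also the last step in
Mestre's work on $PSL_2(\F_7)$ \cite{Me}. The monomials in our substitution
are those of \cite{KW}, and the use of such monomials goes back to
Furtw\"angler \cite{Fu} and Masuda \cite{Mas}.

Section 2 contains the tools. Theorem \ref{main} is the union of Theorems
\ref{four} and \ref{five} in Section 3. Theorems \ref{seven} and
\ref{eleven} are deduced in Section 4.

\bigskip
Standing terminology. The field $k$ is arbitrary unless we say otherwise. The
groups $C_n$ and $D_n$ are cyclic of order $n$ and dihedral of order $2n$. We
put $d_{ij}=x_i-x_j$, and denote by $E_n$ the subfield of $K_n$ generated over
$k$ by the ratios of these differences. Thus
$E_n=k(d_{13}/d_{12},\ldots,d_{1n}/d_{12})$ has transcendence degree $n-2$.
When $n$ is prime, indices are read modulo $n$.

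\section{Preliminaries}

Everything in this section is known. We include proofs, except for L\"uroth's
theorem.

\begin{theorem}[L\"uroth]
Let $M$ be any field and let $t$ be transcendental over $M$. Every field
between $M$ and $M(t)$ is $M$-rational.
\end{theorem}

\begin{theorem}[Miyata \cite{Mi}; {\cite[Theorem 3.1]{AHK}}]\label{affine}
Let a finite group $G$ act on $L(x)$, where $x$ is transcendental over the
field $L$. Assume that $\sigma(L)=L$ and $\sigma(x)\in Lx+L$ for all
$\sigma\in G$. Then $L(x)^G=L^G(f)$ for some nonconstant $f\in L[x]$.
\end{theorem}

\begin{proof}
The group acts on $L[x]$ and preserves degrees. Nonconstant invariant
polynomials exist, for instance $\prod_\sigma\sigma(x)$; let $f$ be one of
least degree. Given $h\in L[x]^G$, write $h=qf+r$ with $\deg r<\deg f$. By
uniqueness $q$ and $r$ are invariant, so $r\in L^G$. Induction on the degree
gives $h\in L^G[f]$. Finally, every invariant fraction is a quotient of
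invariant polynomials: multiply its numerator and denominator by the other
conjugates of the denominator.
\end{proof}

\begin{theorem}\label{reduce}
Let $G$ be a subgroup of $S_n$, where $n\ge2$.

{\rm(1)} $K_n^G$ is $E_n^G$-rational, of transcendence degree two.

{\rm(2)} If $G$ preserves $\{1,\ldots,m\}$, where $m=n-1$ or $n-2$, then
$K_n^G$ is $K_m^G$-rational.

{\rm(3)} If there are $G$-stable subspaces
$V_2\subset V_3\subset\cdots\subset V_n=\sum_i kx_i$ with $\dim V_i=i$, then
$K_n^G$ is $k$-rational.
\end{theorem}

\begin{proof}
In each part we reach $K_n$ by adjoining variables one at a time, and apply
Theorem \ref{affine} at every step.

(1) Adjoin to $E_n$ first $d_{12}$ and then $x_1$. For $\sigma\in G$, both
$\sigma(d_{12})$ and $\sigma(x_1)-x_1$ lie in $E_n\cdot d_{12}$.

(2) If $m=n-1$, adjoin the invariant $x_n$ to $K_m$. If $m=n-2$, adjoin the
invariant $s=x_{n-1}+x_n$ and then $x_n$, which is sent to $x_n$ or $s-x_n$.

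(3) Choose $e_1,\ldots,e_n$ so that $e_1,\ldots,e_i$ is a basis of $V_i$ for
each $i\ge2$. The field $L=k(e_1/e_2)$ is $G$-stable, and $L^G$ is
$k$-rational by L\"uroth's theorem. Adjoin $e_2,\ldots,e_n$ in this order,
noting that $\sigma(e_2)\in Le_2$ and $\sigma(e_i)\in ke_i+V_{i-1}$ for
$i\ge3$.
\end{proof}

\begin{theorem}[Speiser \cite{Sp}]\label{descent}
Let a finite group $G$ act on a field $K$, and let $L$ be a $G$-stable
subfield on which $G$ acts faithfully. Then every $G$-stable $L$-subspace $W$
of $K$ is spanned by invariant elements.
\end{theorem}

\begin{proof}
Let $\ell$ be an $L$-linear form on $W$ which vanishes on $W^G$, and let
$w\in W$. For every $c\in L$ we have
$0=\ell(\sum_\sigma\sigma(cw))=\sum_\sigma\sigma(c)\,\ell(\sigma(w))$.
Distinct automorphisms of $L$ are linearly independent, so $\ell(w)=0$.
\end{proof}

We will combine this with the fact that
$L(t_1,\ldots,t_m)^G=L^G(t_1,\ldots,t_m)$ when the $t_i$ are invariant and
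algebraically independent over $L$.

\section{Subgroups of $S_5$}

\begin{defn}\label{def}
Let $p\ge5$ be a prime. Define permutations of $\F_p$ by $\sigma(i)=i+1$ and
$\tau_c(i)=ci$ for $c\in\F_p^\times$. We regard a subgroup $H$ of
$\F_p^\times$ as a subgroup of $S_p$ through $c\mapsto\tau_c$, and put
$G_H=\langle\sigma\rangle\rtimes H$. The groups $G_H$ are exactly the
subgroups of $S_p$ which contain $\langle\sigma\rangle$ as a normal subgroup.

For a primitive root $g$ modulo $p$, choose $m$ with $g^m\equiv g+1\pmod p$,
and put
\[
\Delta(p,g)=\prod_{\omega\in\mathbb{C},\ \omega^{p-1}=1}(1+\omega-\omega^m).
\]
\end{defn}

\begin{theorem}\label{solvable}
Let $H$ be a subgroup of $\F_p^\times$.

{\rm(1)} If $\ch k=p$, then $K_p^{G_H}$ is $k$-rational.

{\rm(2)} If $\ch k\ne p$ and $\Delta(p,g)=\pm p$ for some $g$, then
$K_p^{G_H}$ is $k$-isomorphic to $K_p^H$.
\end{theorem}

\begin{proof}
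(1) Identify $\sum_j kx_j$ with the ring $k[T]/(T^p-1)=k[T]/(T-1)^p$ by
$x_j\mapsto T^j$. Then $\sigma$ is multiplication by $T$, and each $\tau_c$
is a ring automorphism. Both preserve the powers of the unique maximal ideal,
so Theorem \ref{reduce}(3) applies.

(2) Let $\zeta$ be a primitive $p$th root of unity, and let
$\Gamma=\Gal(k(\zeta)/k)$. The group $G_H\times\Gamma$ acts on $K_p(\zeta)$,
with $G_H$ fixing $\zeta$ and $\Gamma$ fixing the $x_j$. Define
\[
y_i=\sum_{j\in\F_p}\zeta^{-ij}x_j,\qquad v_0=y_0,\qquad
v_i=\frac{y_i\,y_{gi}}{y_{(g+1)i}}\quad(i\ne0).
\]
Then $K_p(\zeta)=k(\zeta)(y_0,\ldots,y_{p-1})$ and $\sigma(y_i)=\zeta^iy_i$.
So the fixed field of $\sigma$ is generated over $k(\zeta)$ by the invariant
Laurent monomials in the $y_i$. These form a subgroup of index $p$ in the
group of all Laurent monomials, and the $v_i$ belong to it. If the nonzero
indices are listed as $1,g,g^2,\ldots$, the exponent matrix of the $v_i$ with
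$i\ne0$ is a circulant with determinant $\Delta(p,g)=\pm p$. Hence the $v_i$
form a basis of that subgroup, and $y_i\mapsto v_i$ defines a
$k(\zeta)$-isomorphism
\[
\varphi:K_p(\zeta)\longrightarrow K_p(\zeta)^{\langle\sigma\rangle}.
\]
Each element of $H\times\Gamma$ sends $y_i$ to $y_{ci}$ for some
$c\in\F_p^\times$ independent of $i$. It therefore sends $v_i$ to $v_{ci}$,
and so commutes with $\varphi$. Taking the fixed fields of $H\times\Gamma$ on
both sides gives $K_p^H\simeq K_p^{G_H}$.
\end{proof}

For both alternating groups we use the cross-ratio $u$ of $x_1,x_2,x_3,x_4$:
\begin{equation}\label{cross}
u=\frac{d_{14}d_{23}}{d_{13}d_{24}},\qquad
1-u=\frac{d_{12}d_{34}}{d_{13}d_{24}}.
\end{equation}
Write $A_4=N\rtimes\langle\rho\rangle$, where $N$ is the Klein four-group and
$\rho=(1\,2\,3)$. By \eqref{cross}, $N$ fixes $u$, and
\begin{equation}\label{orbit}
\rho:\ u\mapsto\frac1{1-u}\mapsto1-\frac1u\mapsto u.
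\end{equation}

\begin{theorem}\label{four}
If $n\le4$ and $G$ is a subgroup of $S_n$, then $K_n^G$ is $k$-rational.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial. The $d_{ij}$ span a $G$-stable subspace of
dimension $n-1$, so Theorem \ref{reduce}(3) settles $n=2,3$. Let $n=4$. An
intransitive group has an orbit of length at most two, and Theorem
\ref{reduce}(2) reduces it to a smaller degree. A transitive group has order
$4$, $8$, $12$ or $24$. For $S_4$ we have the elementary symmetric functions,
so two cases remain.

\Case{1} $G$ is a $2$-group.

By Sylow's theorem we may assume that $G$ preserves the partition
$\{\{1,3\},\{2,4\}\}$. Apply Theorem \ref{reduce}(3) with
$V_2=kd_{13}+kd_{24}$ and $V_3=\sum kd_{ij}$.

\Case{2} $G=A_4$.

Put $y=d_{12}/d_{13}$ and $z=d_{14}/d_{13}$. Since $u=z(1-y)/(z-y)$, we have
$E_4=k(y,z)=k(u,z)$. Moreover
\[
\rho(z)=\frac{d_{24}}{d_{21}}=\frac{1-z}{1-u}.
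\]
Theorem \ref{affine} gives $E_4^{\langle\rho\rangle}=M(f)$, where
$M=k(u)^{\langle\rho\rangle}$. As $N$ fixes $u$, we get
\[
M\subset E_4^{A_4}\subset M(f).
\]
By L\"uroth's theorem, $M$ is $k$-rational and $E_4^{A_4}$ is $M$-rational.
Now use Theorem \ref{reduce}(1).
\end{proof}

\begin{theorem}\label{five}
If $G$ is a subgroup of $S_5$, then $K_5^G$ is $k$-rational.
\end{theorem}

\begin{proof}
An intransitive group again has an orbit of length at most two, so it is
covered by Theorems \ref{reduce}(2) and \ref{four}. Let $G$ be transitive. We
may assume that it contains $\sigma:i\mapsto i+1$. It has one or six Sylow
$5$-subgroups. If it has one, it is a group $G_H$. If it has six, it contains
all $5$-cycles, and so equals $A_5$ or $S_5$. For $S_5$ we have the
elementary symmetric functions.

\Case{1} $G=G_H$.

With $g=2$ and $m=3$ we find
$\Delta(5,2)=1\cdot1\cdot(1+2\sqrt{-1})(1-2\sqrt{-1})=5$. Since $H$ is
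intransitive, Theorem \ref{solvable} finishes this case.

\Case{2} $G=A_5$.

Put $u_i=\sigma^i(u)$ for $i\in\F_5$. This is a cross-ratio of the four
variables other than $x_i$. Since $A_5=\bigcup_i\sigma^iA_4$, it follows from
\eqref{orbit} that the $A_5$-orbit of $u$ consists of the elements $u_i$,
$1/(1-u_i)$ and $1-1/u_i$. Hence the field $F=k(u_0,\ldots,u_4)$ is
$A_5$-stable, and the orbit sum
\[
a=\sum_{i\in\F_5}\Bigl(u_i+\frac1{1-u_i}+1-\frac1{u_i}\Bigr)
\]
is $A_5$-invariant. By \eqref{cross},
\[
u_4u_1=\frac{d_{03}d_{12}}{d_{02}d_{13}}\cdot
\frac{d_{20}d_{34}}{d_{24}d_{30}}=1-u_0.
\]
Applying the powers of $\sigma$ gives the classical pentagon recurrence
\begin{equation}\label{pent}
u_{i-1}u_{i+1}=1-u_i.
\end{equation}
In particular $F=k(u_0,u_1)$. By Theorem \ref{reduce}(1), the next two steps
complete the proof.

\Step{1} $E_5^{A_5}$ is $F^{A_5}$-rational.

Let $W$ be the $F$-span of the products $d_{ij}d_{lm}$ with four distinct
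indices. It is $A_5$-stable. By \eqref{cross}, the products which omit a
given index $e$ span a single $F$-line $W_e$. If $\{1,3,e,i,j\}=\F_5$, the
identity
\[
d_{ij}d_{13}=d_{ij}d_{1e}+d_{ij}d_{e3}
\]
shows that $W_e\subset W_3+W_1$. So $W$ is spanned by $d_{04}d_{12}$ and
$d_{04}d_{23}$, whose ratio is $z=d_{12}/d_{23}$.

For distinct $l,m,e$, the ratio $d_{lm}/d_{le}$ is a ratio of two elements of
$W$: multiply both terms by the difference of the remaining two variables.
Therefore $E_5=F(z)=k(u_0,u_1,z)$. As $E_5$ has transcendence degree three,
$u_0,u_1,z$ are algebraically independent. Thus $\dim_FW=2$. Also
$\sigma(u_0)\ne u_0$, so the simple group $A_5$ acts faithfully on $F$. By
Theorem \ref{descent}, $W$ has an invariant basis $w_1,w_2$. Then
$E_5=F(w_1/w_2)$, and $E_5^{A_5}=F^{A_5}(w_1/w_2)$.

\Step{2} $F^{A_5}$ is $k$-rational.

The reflection $\tau_{-1}=(1\,4)(2\,3)$ fixes $u$, and so sends $u_i$ to
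$u_{-i}$. Hence the subgroup $D_5=\langle\sigma,\tau_{-1}\rangle$ of $A_5$
fixes
\[
t=u_0u_1u_2u_3u_4.
\]
We claim that $F^{D_5}=k(a,t)$. Recall that $u_0=u$. From \eqref{pent} we get
$uu_2u_3=(1-u_1)u_3=u_2+u_3-1$ and $u_1+u_4=2-u(u_2+u_3)$. Consequently
\begin{equation}\label{pairs}
\begin{aligned}
u_1u_4&=1-u, &\qquad u_1+u_4&=2-u-\frac{tu}{1-u},\\
u_2u_3&=\frac{t}{u(1-u)}, & u_2+u_3&=1+\frac{t}{1-u}.
\end{aligned}
\end{equation}
Adding the two equations on the right gives $\sum u_i=t+3$. Adding the five
$\sigma$-conjugates of the last equation then gives
$\sum1/(1-u_i)=2+1/t$. Hence
\[
a=t+\frac1t+10-r,\qquad\text{where } r=\sum_{i\in\F_5}\frac1{u_i},
\]
and so $k(a,t)=k(r,t)$. Using \eqref{pairs} once more,
\[
r=\frac1u+\frac{2-u}{1-u}-\frac{tu}{(1-u)^2}+\frac{u(1-u)}t+u.
\]
After multiplication by $tu(1-u)^2$, this becomes a monic equation of degree
five for $u$ over $k(r,t)$. Furthermore $F=k(u,u_2)$, because $u_1=1-uu_2$,
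and $u_2$ has degree at most two over $k(u,t)$ by \eqref{pairs}. Thus
$[F:k(a,t)]\le10=[F:F^{D_5}]$, which proves the claim.

It follows that $a$ and $t$ are algebraically independent, and that
\[
k(a)\subset F^{A_5}\subset F^{D_5}=k(a)(t).
\]
By L\"uroth's theorem $F^{A_5}$ is $k(a)$-rational, hence $k$-rational.
\end{proof}

\section{Transitive subgroups of $S_7$ and $S_{11}$}

\begin{theorem}\label{seveneleven}
If $p=7$ or $11$, then $K_p^{G_H}$ is $k$-rational for every subgroup $H$ of
$\F_p^\times$.
\end{theorem}

\begin{proof}
We evaluate $\Delta(p,g)$ by grouping its factors according to the order of
$\omega$.

For $p=7$ take $g=3$ and $m=4$. The orders $1,2,3$ contribute $1,-1,1$, and
the order $6$ contributes $|1+2\omega|^2=7$. So $\Delta(7,3)=-7$.

For $p=11$ take $g=2$ and $m=8$. The orders $1,2$ contribute $1,-1$. Put
$\alpha=\omega+\omega^{-1}$. For the order $5$ we have
$|1+\omega-\omega^8|^2=5+3\alpha$ with $\alpha^2+\alpha=1$; this has norm
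$1$. For the order $10$ we have $|1+\omega-\omega^8|^2=3+\alpha$ with
$\alpha^2-\alpha=1$; this has norm $11$. So $\Delta(11,2)=-11$.

By Theorem \ref{solvable}, it suffices to show that $K_p^H$ is $k$-rational.
Write $\F_p^\times=\{\pm1\}\times Q$, where $|Q|=3$ or $5$, and put
\[
s_i=x_i+x_{-i}\quad(i\in Q),\qquad L=k(s_i:i\in Q),\qquad
y=\sum_{i\in Q}x_i.
\]
The group $H$ permutes the $s_i$, so $L^H$ is $k$-rational by Theorem
\ref{main}. Each element of $H$ sends $y$ to $y$ or to $\sum s_i-y$, so
$L(y)^H$ is $k$-rational by Theorem \ref{affine}.

Only $\pm1$ fix all the $s_i$, and $-1$ moves $y$. Hence $H$ acts faithfully
on $L(y)$. Choose $z_1,\ldots,z_q$ which, together with $y$ and the $s_i$,
form a basis of $\sum_j kx_j$. The $L(y)$-span of $1,z_1,\ldots,z_q$ is
$H$-stable, so by Theorem \ref{descent} it has an invariant basis
$1,t_1,\ldots,t_q$. Then $K_p^H=L(y)^H(t_1,\ldots,t_q)$ is $k$-rational.
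\end{proof}

The next proof follows \cite{KW}, except that Chevalley's theorem replaces
their appeal to a result of Kemper. We quote two classical facts. First,
$PSL_2(\F_7)$ has a faithful three-dimensional representation over
$\Q(\sqrt{-7})$; see \cite[Section 1]{El}. Second, in characteristic zero the
ring of invariants of a finite linear group generated by reflections has
algebraically independent homogeneous generators \cite{Ch}.

\begin{theorem}\label{klein}
Assume that $\ch k=0$ and $\sqrt{-7}\in k$. If $G\subset S_7$ is isomorphic
to $PSL_2(\F_7)$, then $K_7^G$ is $k$-rational.
\end{theorem}

\begin{proof}
Let $G$ act linearly and faithfully on new variables $z_1,z_2,z_3$, and put
$P=k(z_1/z_3,z_2/z_3)$. Being simple and nonabelian, $G$ lies in $SL_3(k)$
and is generated by its involutions. Their negatives are reflections, and
generate a finite group $G'$ with $P^{G'}=P^G$. Write
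$k[z_1,z_2,z_3]^{G'}=k[f_1,f_2,f_3]$ with the $f_i$ homogeneous. Every
element of $P^{G'}$ is a quotient of homogeneous invariants of equal degree.
So $P^{G'}$ is generated by the Laurent monomials in the $f_i$ which have
degree zero in the $z_i$. These form a free abelian group of rank two, and
hence $P^G$ is $k$-rational.

As $G$ has trivial center, no nontrivial element acts as a scalar on
$\sum kz_i$ or on $\sum kd_{ij}$. So $G$ acts faithfully on $P$ and on $E_7$.
Apply Theorem \ref{descent} to $\sum E_7z_i$ over $E_7$, and to
$\sum Pd_{ij}$ over $P$. Taking ratios of invariant basis elements, we obtain
two descriptions of the fixed field of the compositum:
\[
E_7^G(s_1,s_2)=(E_7P)^G=P^G(t_1,\ldots,t_5),
\]
where the $s_i$ are algebraically independent over $E_7$, and the $t_i$ over
$P$. The right side is $k$-rational. The left side is $k$-isomorphic to
$K_7^G$ by Theorem \ref{reduce}(1).
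\end{proof}

\begin{proof}[Proof of Theorems \ref{seven} and \ref{eleven}]
By a theorem of Galois, every solvable transitive subgroup of $S_p$ is
conjugate to some $G_H$ \cite[p.~91]{DM}. These groups are covered by Theorem
\ref{seveneleven}. The other transitive subgroups of $S_7$ are $S_7$, $A_7$
and the copies of $PSL_2(\F_7)$ \cite[p.~60]{DM}. The first is settled by the
elementary symmetric functions, the second is excluded, and the rest are
covered by Theorem \ref{klein}.
\end{proof}

\begin{remark}
More is known in degree seven, by other methods. The group $A_7$ is covered
by \cite{STZ}, and Mestre \cite{Me} proved Theorem \ref{klein} over $\Q$.
\end{remark}

\end{document}
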